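\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title[Local maxima of packing radius]{The local maxima of several-disk packing radius among hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{example}[para]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{section}

\newcommand\Teich{\mathfrak{T}_{g,n}}
\newcommand\maxi{\mathit{max}}
\newcommand\rad{\mathit{rad}}
\newcommand\cald{\mathcal{D}}
\newcommand\calt{\mathcal{T}}
\newcommand\bn{\mathbf{n}}
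\newcommand\dd{\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We characterize the local maxima on Teichm\"uller space of the largest radius of a packing by $k$ equal disks. For $k=1$ all local maxima are known to be global. We show that this fails for every $k\geq 2$ on all sufficiently complicated surfaces, and that on each surface other than the thrice-punctured sphere it fails for a set of $k$ of positive lower density.
\end{abstract}

\maketitle

For $2g-2+n>0$, write $\Teich$ for the Teichm\"uller space of complete hyperbolic structures of finite area on the orientable surface with genus $g$ and $n$ punctures. An \textit{arc} of a finite subset $X$ of $S\in\Teich$ is a non-constant geodesic segment with endpoints in $X$. Let $\rad(S,X)$ be half the least length of an arc. This is the largest radius for which the open disks centered on $X$ are embedded and disjoint. We study the continuous function
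\[ \maxi_k(S)=\max\{\rad(S,X) : X\subset S,\ |X|=k\} \]
on $\Teich$, and call $X$ \textit{optimal} if it realizes this maximum. For $k=1$ the function is the maximal injectivity radius, whose local maxima were determined by DeBlois \cite[Theorem 0.1]{DeB_local}. Our first theorem extends his to any number of disks.

\begin{theorem}\label{criterion}
For any $k\geq 1$, the function $\maxi_k$ has a local maximum at $S\in\Teich$ if and only if each optimal set contains the vertex set of a nondegenerate weighted Delaunay tessellation of $S$ whose edges all have length $2\maxi_k(S)$.
\end{theorem}

These tessellations are defined in Section \ref{Delaunay}. Each face that is neither a triangle nor a once-punctured monogon imposes linear equations on the vertex weights, and \textit{nondegenerate} means that all these equations are independent. With a single vertex the tessellation is the ordinary Delaunay tessellation, and it is nondegenerate exactly when there are no such faces. So the case $k=1$ is DeBlois's theorem.

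On closed surfaces the criterion has the following consequences. Let $\alpha(d)$ be the angle of an equilateral triangle with sides of length $d$.

\begin{corollary}\label{closed}
Let $S\in\mathfrak{T}_{g,0}$ and $d=2\maxi_k(S)$.
\begin{enumerate}
\item If $\maxi_k$ has a local maximum at $S$ then $2\pi/\alpha(d)\geq 4+(12g-10)/k$.
\item For $k=2$ there is a local maximum at $S$ if and only if each optimal pair is the vertex set of a decomposition of $S$, with edges of length $d$, into equilateral triangles and at most one regular quadrilateral, around which the two points alternate.
\end{enumerate}
\end{corollary}

B\"or\"oczky's density bound gives $2\pi/\alpha(d)\leq 6+(12g-12)/k$ for every closed $S$; see \cite{Bavard,DeB_many}. The two bounds agree just when $k=1$. In that case all local maxima are global, with or without cusps \cite[Corollary 0.2]{DeB_local}. Gendulphe \cite{Gendulphe} extended this to non-orientable surfaces and found all critical points of the pointed injectivity radius. Work on $k>1$ has concentrated on upper bounds and the surfaces attaining them, see \cite{DeB_many,GR}.

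In \cite[Question 0.3]{DeB_many}, DeBlois asked for which surfaces and which $k$ there is a local maximum of $\maxi_k$ that is not global, and in particular whether this can happen when $k$ divides both $n$ and $6\chi$, where $\chi$ is the Euler characteristic. We prove:

\begin{theorem}\label{large}
There is an absolute constant $C$ such that whenever $2\leq k\leq (g+n)/C$, the function $\maxi_k$ has a local maximum on $\Teich$ that is not global.
\end{theorem}

\begin{theorem}\label{small}
For each $(g,n)\neq(0,3)$ there are $c,C>0$ such that for all large $K$, the interval $[K-C\sqrt K,K+C\sqrt K]$ contains at least $c\sqrt K$ consecutive integers $k$ for which $\maxi_k$ has a local maximum on $\Teich$ that is not global.
\end{theorem}

So $k=1$ is the only number of disks for which local maxima are global on all surfaces. Likewise the thrice-punctured sphere, whose Teichm\"uller space is a point, is the only orientable surface on which they are global for all $k$. Taking $n=0$ and $g\equiv 1$ modulo $k$ in Theorem \ref{large} answers the second part of DeBlois's question affirmatively for every $k\geq2$. The first part is not completely settled here. We expect non-global local maxima for all but finitely many triples $(g,n,k)$ with $k\geq 2$ and $(g,n)\neq(0,3)$, but we have not proved this.

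Section \ref{deform} shows that local maximality of a packing is a first-order condition. This follows the pattern of the ``perfect and eutactic'' criteria of Schmutz \cite{Schmutz} and Bavard \cite{Bavard_Hermite}, which Gendulphe applied to one disk, and of the rigidity theory of Euclidean packings \cite{CD}. Section \ref{Delaunay} translates the condition into Theorem \ref{criterion}. For closed surfaces, the correspondence used there between weighted Delaunay tessellations and positive relations among edge lengths is due to Lam \cite{Lam}.

The main difficulty in Theorems \ref{large} and \ref{small} is that a locally maximal packing need not be optimal on its own surface. In Section \ref{large disks} we build surfaces on which only $k$ points are thick enough to be centers. In Section \ref{small disks} we never identify an optimal packing. We show instead that a short closed geodesic gets trapped at a length near the diameter of the disks.

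%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations via quadratic differentials}\label{deform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main result of this section is Proposition \ref{first order}. Let $\Teich(k)$ be the Teichm\"uller space of pairs $(S,X)$ with $|X|=k$. It is a smooth manifold of dimension $6g-6+2n+2k$, and the maps that forget points are submersions. The homotopy class of each arc $e$ has a smooth length function $\ell_e$, and locally $2\rad$ is the minimum of finitely many of these.

Throughout the paper we use the Schwarz lemma in the following form. Strictness in its first part comes from the strong maximum principle.

\begin{lemma}[Ahlfors \cite{Ahlfors}, Yau \cite{Yau}]\label{Schwarz}
Let $\sigma$ be a conformal metric on a Riemann surface with complete hyperbolic metric $h$.
\begin{enumerate}
\item Suppose $\sigma$ is smooth with curvature at most $-a<0$, away from finitely many cone points of angle greater than $2\pi$. Then either $a\sigma<h$ everywhere or $a\sigma=h$.
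\item If $\sigma$ is smooth and complete with curvature at least $-b$, then $h\leq b\sigma$.
\end{enumerate}
\end{lemma}

The next lemma is a version for arcs of the Weil--Petersson convexity of length \cite{Wolpert,Wolf}; compare \cite{Gendulphe,KT}.

\begin{lemma}\label{convex}
Let $E$ be a finite set of arcs of $Y\subset S$, and let $v$ be a tangent vector at $(S,Y)$ with $\dd\ell_e(v)\geq 0$ for all $e\in E$. If $v$ has non-zero projection to $\Teich$, then there are pairs arbitrarily near $(S,Y)$ on which every arc of $E$ is strictly longer.
\end{lemma}

\begin{proof}
Let $h$ be the metric of $S$. The projection of $v$ is represented by a variation $2h(B\,\cdot,\cdot)$ of $h$ that is the real part of a non-zero integrable holomorphic quadratic differential. So $B$ is bounded, self-adjoint and traceless, it satisfies the Codazzi equation $(\nabla_VB)W=(\nabla_WB)V$, and its eigenvalues $\pm\mu$ have finitely many zeros. The metric
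\[ \sigma_t=h((I+tB)\,\cdot,(I+tB)\,\cdot) \]
has Levi-Civita connection $(I+tB)^{-1}\nabla(I+tB)$, and hence curvature $-1/(1-t^2\mu^2)$. By Lemma \ref{Schwarz} the hyperbolic metric $h_t$ conformal to it is $(1+O(t^2))\sigma_t$. Thus $v$ is the velocity of a path $(h_t,Y_t)$, and $\dd\ell_e(v)=L'(0)$, where $L(t)$ is the length of the $\sigma_t$-geodesic $c_t\colon[0,1]\to S$ representing $e$. We are free to choose the accelerations of the points of $Y_t$. To a point with initial velocity $V$ we give initial acceleration $-2BV$.

Put $T=\partial_sc_t$, $V=\partial_tc_t$ and $Z=(I+tB)T$, so that $L=\int|Z|\,\dd s$. The Codazzi equation gives $\nabla_t(BT)=\nabla_s(BV)$. Therefore at $t=0$,
\[ \nabla_tZ=BT+\nabla_sV,\qquad \nabla_t\nabla_tZ=\nabla_s(2BV+\nabla_tV)+R(V,T)V. \]
The field $2BV+\nabla_tV$ vanishes at both endpoints. Writing $\perp$ for the component normal to $T$, we obtain
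\begin{equation}\label{second}
L''(0)=\frac{1}{|T|}\int_0^1\Big(|(BT+\nabla_sV)^\perp|^2+|T|^2|V^\perp|^2\Big)\,\dd s\geq 0.
\end{equation}

Choose a smooth, compactly supported $u\geq0$ that is positive on $Y$ and has $\Delta u>2u$ at each zero of $\mu$. After scaling $u$ down we have $\Delta u-2u+\mu^2>0$ on its whole support. There the curvature of $e^{2t^2u}\sigma_t$ is $-1-t^2(\Delta u-2u+\mu^2)+O(t^3)$. So for small $t$ this metric has curvature at most $-1$ everywhere, and $h_t\geq e^{2t^2u}\sigma_t$. As $u>0$ near $Y$, the $h_t$-length of $e$ is at least $L(t)+ct^2$ for some $c>0$. By (\ref{second}) this exceeds $L(0)$ for small $t>0$.
\end{proof}

\begin{definition}
A non-empty set $E$ of arcs, with set of endpoints $Y$, is \textit{rigid} if no non-zero vector $v$ tangent to $\Teich(|Y|)$ at $(S,Y)$ has $\dd\ell_e(v)\geq 0$ for all $e\in E$.
\end{definition}

\begin{proposition}\label{first order}
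The function $\rad$ has a local maximum at $(S,X)$ if and only if some set of shortest arcs of $X$ is rigid.
\end{proposition}

\begin{proof}
Say that a set of shortest arcs is \textit{blocking} if $(S,X)$ has a neighborhood at no point of which they are all strictly longer. There is a local maximum at $(S,X)$ exactly when a blocking set exists. Rigid sets are blocking, by compactness of the unit tangent sphere. We show that a minimal blocking set $E$ is rigid.

Suppose $v\neq0$ violates the definition. By Lemma \ref{convex} it only moves the points $y\in Y$ within $S$, say with velocities $V_y$. Let $E'\subsetneq E$ consist of the arcs with both endpoints stationary. Form $Y_t$ by moving each non-stationary $y$ to $\exp(tV_y)$, and then a distance $t^3$ perpendicular to its direction of travel.

For small $t>0$, every $e\in E-E'$ is strictly longer on $(S,Y_t)$. Indeed, if $\dd\ell_e(v)>0$, or if the velocity of an endpoint is not tangent to $e$, then (\ref{second}) with $B=0$ shows that the first motion gains at least $ct^2$, while the second loses $O(t^3)$. Otherwise the first motion slides $e$ along its own geodesic. The second then lengthens it, since orthogonal projection to a geodesic is strictly contracting away from that geodesic.

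Since $E'$ is not blocking, there is a sequence of pairs tending to $(S,Y)$ on which all arcs of $E'$ are strictly longer. Fix $t$ and change only the non-stationary points of these pairs, so that they tend to $(S,Y_t)$. Eventually all arcs of $E$ are strictly longer. As $t$ was arbitrarily small, $E$ is not blocking, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weighted Delaunay tessellation}\label{Delaunay}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we identify the rigid sets of shortest arcs, then prove Theorem \ref{criterion} and Corollary \ref{closed}. We regard the universal cover of $S$ as the upper sheet $\mathbb{H}^2$ of $\{\ip{x}{x}=-1\}$ in $\mathbb{R}^{2,1}$.

A \textit{convex decomposition} $\cald$ of $S$ is a finite embedded graph with geodesic edges, each of whose faces is a disk or a once-punctured disk with all angles less than $\pi$. A \textit{monogon} is a once-punctured face with one side. The \textit{defect} $m$ of $\cald$ is the number of edges one must add to divide its faces into triangles and monogons. A compact $j$-gon contributes $j-3$ to $m$, and a punctured one $j-1$. If $\cald$ has vertex set $Y$ and edge set $E$, Euler's formula gives
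\begin{equation}\label{count}
|E|=\dim\Teich(|Y|)+|Y|-m.
\end{equation}

\begin{definition}\label{weighted}
A function $\lambda\colon Y\to\mathbb{R}$ is \textit{flat} if for each lifted face $F$ there is $p_F\in\mathbb{R}^{2,1}$ with $\lambda(y)=-\ip{y}{p_F}$ at all vertices $y$ of $F$. This amounts to $m$ linear equations on $\lambda$. We call $\cald$ \textit{nondegenerate} if the space of flat functions has dimension $|Y|-m$. It is a \textit{weighted Delaunay tessellation} if there is a flat $\lambda>0$, its \textit{weight}, such that $-\ip{y}{p_F}>\lambda(y)$ for each $F$ and each lifted vertex $y\notin F$.
\end{definition}

For constant $\lambda$ this says that each face is inscribed in an empty circle or horocycle. In general it describes the convex hull of the points $y/\lambda(y)$, as in \cite{EP,Lam}.

Let $\lambda$ be flat, let $F$ and $F'$ be the lifted faces on the two sides of an edge $e$, and let $\bn_F=-\bn_{F'}$ be the unit normal to $e$ pointing into $F$. Then
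\begin{equation}\label{bend}
p_F-p_{F'}=w_e(\lambda)\,\bn_F,\qquad\text{where}\quad w_e(\lambda)=\ip{\bn_F}{p_F}+\ip{\bn_{F'}}{p_{F'}}.
\end{equation}

\begin{lemma}\label{local}
A flat $\lambda$ is a weight for $\cald$ if and only if $w_e(\lambda)>0$ for every edge $e$.
\end{lemma}

\begin{proof}
For necessity, pair (\ref{bend}) with a vertex of $F'$ not on $e$. Conversely, suppose all $w_e(\lambda)>0$. Consider the function on the cone over $\mathbb{H}^2$ that equals $-\ip{\cdot}{p_F}$ over each $F$. Along a generic segment its slope drops at each wall. Applying this to a segment from the interior of $F$ to a vertex $y\notin F$ gives $-\ip{y}{p_F}>\lambda(y)$.

In particular $-\ip{y}{p_F}$ is bounded below on the lifted vertices. These accumulate at every ideal point, so $p_F$ lies in the closed future cone. Hence $\lambda\geq0$. If $\lambda(y)=0$ then $p_F=0$ for every face at $y$, contradicting $w_e(\lambda)>0$.
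\end{proof}

\begin{lemma}\label{relations}
The map $\lambda\mapsto(w_e(\lambda))$ is an isomorphism from the space of flat functions to the space of linear relations $\sum_{e\in E}w_e\,\dd\ell_e=0$ at $(S,Y)$.
\end{lemma}

\begin{proof}
Subdivide $\cald$ to a decomposition $\calt$ of defect zero. Every $\lambda$ is flat for $\calt$; for a monogon, $p_F$ is a multiple of the null vector $u$ at the cusp.

Consider a triangle with vertices $y_i$, angles $\theta_i$, and opposite sides of length $\ell_i$ with inward normals $\bn_i$. We have
\[ \textstyle\sum_i y_i\,\dd\theta_i=\sum_i\bn_i\,\dd\ell_i. \]
Indeed, pairing with $\bn_1$ gives $\sinh(h_1)\,\dd\theta_1=\dd\ell_1-\cos\theta_3\,\dd\ell_2-\cos\theta_2\,\dd\ell_3$, where $h_1$ is the altitude from $y_1$. This is the differential of the law of cosines, and likewise for $\bn_2$ and $\bn_3$.

A monogon with side $\ell$ and angle $\theta$ has $\sin(\theta/2)=1/\cosh(\ell/2)$, so $\dd\theta=-\dd\ell/\cosh(\ell/2)$. Its vertex $y$ satisfies $\ip{y}{u}=-\cosh(\ell/2)\ip{\bn}{u}$. Hence $\ip{y}{u}\,\dd\theta=\ip{\bn}{u}\,\dd\ell$.

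Pair these identities with $p_F$ and sum over the faces. Since the angle sum at each vertex is constant on $\Teich(|Y|)$, the result is $\sum_{e\in\calt}w_e(\lambda)\,\dd\ell_e=0$. If all $w_e(\lambda)$ vanish then the $p_F$ equal a single vector fixed by $\pi_1S$, so $\lambda=0$.

The pair $(S,Y)$ is recovered smoothly from the edge lengths of $\calt$ by developing its faces, so their differentials span the cotangent space. By (\ref{count}) the space of relations among them has dimension $|Y|$. So each relation comes from a unique $\lambda$. It is supported on $E$ exactly when $p_F$ does not change across the added edges, that is, when $\lambda$ is flat for $\cald$.
\end{proof}

\begin{proposition}\label{rigid}
A set $E$ of shortest arcs is rigid if and only if it is the edge set of a nondegenerate weighted Delaunay tessellation.
\end{proposition}

\begin{proof}
We first check that a rigid $E$ is the edge set of a convex decomposition. Shortest arcs do not cross, by the triangle inequality. If some angle were at least $\pi$, moving its vertex along the bisector would violate rigidity. So each face $F$ lifts to convex subsets of $\mathbb{H}^2$. Take a simple closed curve in $F$ parallel to a boundary component. If its holonomy is trivial then $F$ is a disk. If it is parabolic then a lift of $F$ contains a horoball at its fixed point, and $F$ is a once-punctured disk. Otherwise its geodesic representative lies in the interior of $F$, by convexity. Twisting along this geodesic changes no $\ell_e$, which violates rigidity.

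Now let $E$ be the edge set of a convex decomposition $\cald$. By linear programming duality, $E$ is rigid exactly when the $\dd\ell_e$ span the cotangent space and satisfy a relation with all coefficients positive. By (\ref{count}) and Lemma \ref{relations}, the first condition says that $\cald$ is nondegenerate. By Lemmas \ref{local} and \ref{relations}, the second says that it is a weighted Delaunay tessellation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $\maxi_k$ has a local maximum at $S$ and $X$ is optimal, then $\rad$ has one at $(S,X)$. If it does not, take $S_i\to S$ with $\maxi_k(S_i)>\maxi_k(S)$, and optimal sets $X_i\subset S_i$. Their points stay apart and stay out of the cusps. So a subsequence converges to a set $X\subset S$, which is optimal, and $\rad$ has no local maximum at $(S,X)$. Now apply Propositions \ref{first order} and \ref{rigid}.
\end{proof}

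\begin{example}\label{rhombus}
Consider a rhombus of side $d$ with vertices $y_1,\dots,y_4$ in order, with angle $a$ at $y_1,y_3$ and angle $b$ at $y_2,y_4$. Its diagonals cut it into right triangles, from which
\[ \tan(a/2)\tan(b/2)=1/\cosh d. \]
So $\dd a/\sin a=-\dd b/\sin b$ for fixed $d$, and $a+b$ increases strictly with $|a-b|$. If $o$ is the center then $y_1+y_3=2o\cos(b/2)/\sin(a/2)$, and symmetrically for $y_2+y_4$. The flatness equation is therefore
\[ (\lambda(y_1)+\lambda(y_3))\sin a=(\lambda(y_2)+\lambda(y_4))\sin b. \]
\end{example}

\begin{proof}[Proof of Corollary \ref{closed}]
Let $\cald$ be a tessellation as in Theorem \ref{criterion}, and put $\alpha=\alpha(d)$. Its weight is a non-zero flat function, so $m\leq|Y|-1$, and $|E|\geq 6g-5+2|Y|$ by (\ref{count}). Distinct lifted vertices are at least $d$ apart, so each of the $2|E|$ corners has angle at least $\alpha$. Thus $2|E|\alpha\leq2\pi|Y|$, which gives (1).

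Let $k=2$. If $|Y|=1$ then all faces are equilateral triangles, which leave no room for a second center. So $|Y|=2$, and either all faces are equilateral triangles or there are $4g-2$ of these and one rhombus. If the rhombus has an angle $\alpha$ we cut it into two equilateral triangles. Otherwise its angles satisfy $\alpha<a,b<2\alpha$, and $a+b<3\alpha$ by Example \ref{rhombus}.

Suppose one vertex receives $p$ corners of angle $a$ and $q$ of angle $b$. The two angle sums agree and the total number of triangle corners is even, so $(p-1)a+(q-1)b\in\alpha\mathbb{Z}$. This forces either $p=q=1$, or $\{p,q\}=\{0,2\}$ and $a=b$. In the first case the flatness equation is vacuous or has no positive solution, and both are excluded. The second case is the one in the statement.

Conversely, a decomposition as in (2) is nondegenerate by Example \ref{rhombus}. The constant function is a weight for it by Lemma \ref{local}, since each $p_F$ is a positive multiple of the center of $F$.
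\end{proof}

%%%%%%%%%%%%%%%%%
\section{Trapping large disks}\label{large disks}
%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{large}. Proposition \ref{build} constructs a surface from faces whose sides have a common length $d$, and we then check that it is a local but not a global maximum. Put $\alpha=\alpha(d)$ and let $\beta$ be the angle of a monogon of side $d$. Then
\[ \sin(\beta/2)=2\sin(\alpha/2)=1/\cosh(d/2),\qquad\text{so}\qquad 0<\beta-2\alpha=O(\alpha^3). \]
All asymptotic notation in this section refers to $\alpha\to0$ and is uniform in $g$, $n$ and $k$.

Besides equilateral triangles and monogons we use two kinds of \textit{link} between vertices $x$ and $x'$, each with total angle $A$ at $x$ and $B$ at $x'$. A \textit{rhombic} link is a rhombus whose corners lie alternately at $x$ and $x'$. A \textit{cusped} link is a once-punctured bigon, obtained by doubling a triangle with angles $A/2$, $B/2$, $0$ along its infinite sides. In the two cases respectively,
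\begin{equation}\label{link}
\tan(A/4)\tan(B/4)=1/\cosh d\qquad\text{and}\qquad\tan(A/4)\tan(B/4)=e^{-d}.
\end{equation}
In both, $B$ decreases with $A$, and $A+B$ increases strictly with $|A-B|$.

When $|A-B|=O(\alpha)$, (\ref{link}) gives $AB=(8+o(1))\alpha^2$ and $AB=(4+o(1))\alpha^2$, respectively. So if $|A-B|\leq\beta-\alpha$ and $\alpha$ is small, then
\begin{equation}\label{range}
A/\alpha,\ B/\alpha\in(2.37,3.38)\ \text{ (rhombic)},\qquad A/\alpha,\ B/\alpha\in(1.56,2.57)\ \text{ (cusped)}.
\end{equation}
Call a link \textit{wide} if each of its corners has angle in $[\alpha,\pi)$. Links satisfying (\ref{range}) are wide.

\begin{lemma}\label{packs}
On a cone surface glued from equilateral triangles, monogons and wide links of side $d$, the open $d/2$-neighborhoods of the vertices are disjoint embedded disks.
\end{lemma}

\begin{proof}
In the universal cover of each face, distinct vertices are at least $d$ apart. By the triangle inequality each vertex is then at least $d/2$ from the sides not containing it. So the neighborhoods meet each face in disjoint sectors, and these assemble to disks.
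\end{proof}

\begin{proposition}\label{build}
For each small $\alpha_0>0$ there is $C$ such that if $2\leq k\leq(g+n)/C$, some $S\in\Teich$ has a convex decomposition with vertices $x_1,\dots,x_k$ and edges of a common length $d$, where $\alpha(d)\leq\alpha_0$, with the following properties.
\begin{enumerate}
\item For each $j<k$ there is one link between $x_j$ and $x_{j+1}$, and its angles satisfy $|A_j-B_j|\leq\beta-\alpha$. The links are cusped if $n\geq k-1$ and rhombic otherwise. Every other face is a monogon or an equilateral triangle with vertices in some $\{x_j,x_{j+1}\}$.
\item Every direction at a vertex is within $O(\alpha)$ of both ends of some edge that is a loop.
\item For each $j<k$ the faces can be reglued into a cone surface of the same topological type so as to transfer one triangle corner between $x_j$ and $x_{j+1}$, in either direction, with no other change in the angle sums.
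\end{enumerate}
\end{proposition}

\begin{proof}
A \textit{cap} is a monogon, or a one-holed torus made of three triangles with a single vertex. We begin with a base surface. Stack $k-1$ annuli, the $j$th made of two triangles and bounded by loops $e_j$ at $x_j$ and $e_{j+1}$ at $x_{j+1}$. Close the two ends with caps.

In the $j$th annulus slit open an edge from $x_j$ to $x_{j+1}$. If $n\geq k-1$, fill the slit with a cusped link. Otherwise take the quotient of the unit square grid by the lattice spanned by $(1,\pm1)$. This is a torus with two quadrilaterals, around which its two vertices alternate. Slit one of its edges and glue the two slits together. Make one quadrilateral a rhombic link and divide the other into two triangles.

The base has bounded valence and uses $k+1$ of the $g+n$ handles and cusps. List the remaining $M=g+n-k-1$ as caps $D_1,\dots,D_M$. To \textit{insert} a cap at one end $x$ of an edge, slit the edge open, attach two sides of a triangle to the slit so that its third side is a loop at $x$, and glue the cap to this loop. The total angle added is the \textit{size} of the cap: $12\alpha$ for a torus and $3\alpha+\beta$ for a monogon. All of it lies at $x$, except for one corner $\alpha$ at the other end of the edge.

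Define an increasing sequence $(P_s)_{s\in\mathbb{Z}}$ with $P_0=0$ by reading its increments off the list. A torus contributes twelve increments $\alpha$, and a monogon contributes $\alpha,\alpha,\alpha,\alpha,\beta-\alpha$. Let $s_*$ be the number of these increments, and use increments $\alpha$ outside $[0,s_*]$. For $0\leq s\leq s_*$, the first $s$ increments consist of those of $D_1,\dots,D_{i(s)}$ and $\tau(s)\leq 11$ more, with $i(s)$ as large as possible. So $P_s$ is the total size of these caps plus $\tau(s)\alpha$.

Suppose given integers $0=s_0<s_1<\dots<s_k=s_*$ with gaps at least $200$. Assign to $x_j$ the caps $D_l$ with $i(s_{j-1})<l\leq i(s_j)$, of which there are at least $15$. Insert $\tau(s_{j-1})$ of them at the $x_j$ end of an edge to $x_{j-1}$. Insert the others in successive parallel copies of $e_j$, alternately at its two ends. Let $b_j$ be the total angle at $x_1,\dots,x_j$ of the faces of the base other than links, and put $A_k=0$. Then all angle sums are $2\pi$ if and only if
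\begin{equation}\label{sums}
b_j+P_{s_j}+\sum_{i<j}(A_i+B_i)+A_j=2\pi j\qquad(1\leq j\leq k).
\end{equation}

To solve these equations, first fix $d$ and $s$, and consider the links with
\[ P_{s-1}-P_s\leq A-B\leq P_{s+1}-P_s. \]
The values $L=P_s+A$ fill a closed interval. At its upper end, exchanging $A$ with $B$ and replacing $s$ by $s+1$ preserves both $L$ and $A+B$, and gives the lower end of the next interval. So every real $L$ occurs, and $A+B$ is a well-defined continuous function of $(L,d)$. We can therefore solve the first $k-1$ equations of (\ref{sums}) in turn for integers $s_j$ and links $(A_j,B_j)$, and the left side of the last equation is then continuous in $d$. It is at least $5M\alpha$, and it tends to $0$ with $\alpha$. For $C$ large we have $5M\alpha_0>2\pi k$, so the last equation has a solution with $\alpha\leq\alpha_0$.

Subtracting consecutive equations gives $P_{s_j}-P_{s_{j-1}}=2\pi-O(\alpha)$. So the $s_j$ do increase, with gaps at least $200$. The resulting surface is complete and hyperbolic, and it satisfies (1). Around each vertex, consecutive caps are separated by boundedly many corners, each of angle $O(\alpha)$, and the two ends of a cap's boundary make an angle at most $9\alpha$. This gives (2). For (3), take a cap inserted along $e_j$ or $e_{j+1}$ and reinsert it, at the same vertex, in an edge from $x_j$ to $x_{j+1}$.
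\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Take $S$ and $X=\{x_1,\dots,x_k\}$ from Proposition \ref{build}, with $\alpha_0$ a sufficiently small absolute constant. By Lemma \ref{packs}, $\rad(S,X)=r$, where $r=d/2$.

\smallskip\noindent\textit{The only optimal set is $X$.} It suffices to show that no $z\notin X$ has injectivity radius at least $r$. Every face has area less than $2\pi$, so such a $z$ would be within $2$ of an edge. In $\mathbb{H}^2$ it is then at distance $\rho\in(0,r+2]$ from a vertex $x$. By property (2), two lifts of one edge leave $x$ at angles $\theta_1,\theta_2=O(\alpha)$ from the direction of $z$. By the law of cosines the midpoint of the $i$th is at distance less than $r$ from $z$ if
\[ \tanh(\rho/2)<\tanh r\cos\theta_i. \]
This holds, since the left side is at most $1-e^{-r-2}$ and the right side is $1-O(e^{-2r})$. The two midpoints have the same image in $S$, so the open disk of radius $r$ about $z$ does not embed.

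\smallskip\noindent\textit{There is a local maximum at $S$.} The defect is $k-1$, and the flatness equations are
\[ \lambda(x_j)\sin(A_j/2)=\lambda(x_{j+1})\sin(B_j/2). \]
For rhombic links this is Example \ref{rhombus}. For cusped ones it holds because, with the cusp at $\infty$ in the upper half-plane, $\lambda$ must be inversely proportional to height. The equations are independent and have a positive solution $\lambda$. By (\ref{range}), its values at two vertices of a face have ratio less than $1.7$.

For a link or monogon, $p_F$ is a positive multiple of the center of $F$ or of the future null vector at its cusp, so $\ip{\bn_F}{p_F}>0$ along each side. For an equilateral triangle with vertices $y_1,y_2,y_3$, altitude $h$, and inward normal $\bn$ along $y_1y_2$, we have $y_3=(y_1+y_2)\cos\alpha+\bn\sinh h$. Hence
\[ \ip{\bn}{p_F}\sinh h=(\lambda(y_1)+\lambda(y_2))\cos\alpha-\lambda(y_3)>0. \]
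So all $w_e(\lambda)$ are positive, and Lemma \ref{local} and Theorem \ref{criterion} apply.

\smallskip\noindent\textit{It is not global.} We claim that some link $(A,B)$, labeled so that $A\geq B$, can be replaced by a wide link $(A',B')$ of the same kind with
\[ A'=A\pm\alpha\qquad\text{and}\qquad A'+B'>A+B. \]
For a cusped link take $A'=A+\alpha<3.57\alpha$, so that $B'>\alpha$. For a rhombic link with $A\leq3\alpha$ take $A'=A+\alpha\leq4\alpha$, so that $B'\geq2\alpha$. For a rhombic link with $A>3\alpha$ and $A-B<\alpha$ take $A'=A-\alpha$. Then $2\alpha<A'<B$, so $B'>A$. In each case $|A'-B'|>|A-B|$, as required.

It remains to see that if the links are rhombic, one of them has $|A_j-B_j|<\alpha$. If $k=2$ then $n=0$ and the number of triangle corners is even, so $A_1-B_1\in2\alpha\mathbb{Z}$ and $A_1=B_1$. Let $k\geq3$, and suppose the first two links both fail the inequality. Work modulo $\alpha\mathbb{Z}$ with errors $o(\alpha)$. Then $A_1$, $B_1$ and $A_2$ are all congruent to $\frac12(\sqrt{33}-1)\alpha$. Each vertex meets $O(1/\alpha)$ monogons, whose total angle is therefore congruent to $0$. The angle sums at $x_1$ and $x_2$ give $A_1\equiv2\pi\equiv B_1+A_2$, so $A_2\equiv0$. This is a contradiction, and the claim follows.

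Make the replacement, and use property (3) to restore the angle sum $2\pi$ at the vertex carrying $A'$. The other vertex of the link now has angle sum greater than $2\pi$, and all others are unchanged. By Lemma \ref{packs}, disks of radius $r$ about the vertices still pack this cone surface. By Lemma \ref{Schwarz}, the hyperbolic metric in its conformal class is strictly larger everywhere. It defines $S'\in\Teich$ with $\maxi_k(S')>r$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Trapping small disks}\label{small disks}
%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{small}. Fix $(g,n)\neq(0,3)$ and an essential, non-peripheral simple closed curve $\gamma$. Constants may now depend on $g$ and $n$. Let $N(S,d)$ be the largest number of disks of diameter $d$ that pack $S$, so that $N(S,d)\geq k$ exactly when $2\maxi_k(S)\geq d$. For small $d$ it lies between two positive multiples of $d^{-2}$, uniformly in $S$.

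The plan is to show that a collar with core length $td$ wastes about $\Phi(t)/d$ disks, for a function $\Phi$ that has a local but not a global minimum at $t=1$.

To define $\Phi$, let $m(c,h)$ be the largest size of a subset of the flat cylinder $(\mathbb{R}/c\mathbb{Z})\times[0,h]$ whose preimage in the plane has all mutual distances at least $1$. Cutting and stacking cylinders shows that $\nu(c)=\lim_{h\to\infty}m(c,h)/h$ exists and satisfies
\begin{equation}\label{stack}
\nu(c)h\leq m(c,h)\leq\nu(c)(h+1).
\end{equation}
Stretching the circumference shows that $\nu$ is non-decreasing. Put
\[ \delta(c)=\frac{2}{\sqrt3}-\frac{\nu(c)}{c},\qquad \Phi(t)=\int_{\mathbb{R}}\delta\big(\sqrt{u^2+t^2}\big)\,\dd u=2\int_t^\infty\frac{c\,\delta(c)}{\sqrt{c^2-t^2}}\,\dd c. \]
We have $\delta\geq0$ by Thue's theorem that the hexagonal packing of the plane is densest.

\begin{lemma}\label{well}
The function $\Phi$ is continuous on $[0,\infty)$, positive on $[0,\sqrt3)$, and tends to $0$ at $\infty$. It has a strict local minimum at $1$.
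\end{lemma}

\begin{proof}
Clearly $\delta=2/\sqrt3$ on $(0,1)$. For $1<c<\sqrt3$ the heights of any two points differ by at least $(1-c^2/4)^{1/2}>\sqrt3/(2c)$, so $\delta(c)>0$.

If $c_0\leq c$ is the length of a non-zero vector of the unit hexagonal lattice, then $\nu(c)\geq\nu(c_0)=2c_0/\sqrt3$. Taking $c_0=1$ gives $\delta(c)=O(c-1)$ for $c\geq1$. Taking $c_0^2=i^2+3j^2$, with first $i$ and then $j$ as large as possible, gives $c^2-c_0^2=O(\sqrt c)$, and so $\delta(c)=O(c^{-3/2})$. Since $\delta$ has only countably many discontinuities, the first assertions follow by dominated convergence.

For $a<1$,
\[ \Phi(a)-\Phi(1)\geq\frac{4}{\sqrt3}\sqrt{1-a^2}-(1-a^2)\int_1^\infty\frac{c\,\delta(c)}{(c^2-1)^{3/2}}\,\dd c. \]
The integral converges, so this is positive for $a$ near $1$. For $b>1$,
\[ \Phi(b)-\Phi(1)=2\int_b^\infty c\,\delta(c)\left(\frac1{\sqrt{c^2-b^2}}-\frac1{\sqrt{c^2-1}}\right)\dd c-2\int_1^b\frac{c\,\delta(c)}{\sqrt{c^2-1}}\,\dd c. \]
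As $b\to1$ the first term is at least a positive multiple of $b-1$, because $\delta>0$ on $(1,\sqrt3)$. The second is $O((b-1)^{3/2})$.
\end{proof}

We next describe a way to change the length of a short geodesic. By the collar lemma \cite[Chapter 4]{Buser}, the simple closed geodesics of length $\ell\leq1$ have disjoint collars with metric $\dd s^2+f^2\dd\theta^2$, where $\theta\in\mathbb{R}/\mathbb{Z}$ and $f=\ell\cosh s\leq1$. A center of an embedded disk of diameter $d$ in such a collar has $f\geq d$.

Fix a smooth non-decreasing $\psi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Given $\ell'$ and $w\leq1/2$ with $\ell,\ell'\leq w/2$, \textit{surgery at level $w$} replaces each half of $\{f\leq2w\}$ by
\begin{equation}\label{surgery}
\frac{\dd f^2}{f^2-Q(f)}+f^2\dd\theta^2\quad(\ell'\leq f\leq2w),\qquad Q(f)=\ell'^2+(\ell^2-\ell'^2)\psi(f/w).
\end{equation}
The result is a smooth complete metric $\sigma$, in which $\{f\leq w\}$ is a hyperbolic collar of core length $\ell'$. The curvature of (\ref{surgery}) is $-1+Q'(f)/(2f)$. This is at most $-1$ if $\ell'\geq\ell$.

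\begin{lemma}\label{transfer}
Given $T,\epsilon>0$, the following holds for all small $d$. If $t,t'\in(0,T]$ and $\ell_\gamma(S)=td$, then there is $S'\in\Teich$ with $|\ell_\gamma(S')/d-t'|<\epsilon$ and
\[ N(S',d')\geq N(S,d)+\big(\Phi(t)-\Phi(t')-\epsilon\big)/d, \]
where $d'=d(1-d^{3/2})$. If $t'>t$, this holds with some $d'>d$.
\end{lemma}

\begin{proof}
Implied constants here may depend on $T$. Fix a large $\Lambda\geq 2T$, and choose an integer $J$ so that $w=2^J\Lambda d$ lies in $[d^{1/8},2d^{1/8})$. Let $\sigma$ come from surgery on $\gamma$ at level $w$, with $\ell=td$ and $\ell'=t'd$. Let $S'$ be the hyperbolic surface conformal to $\sigma$. The curvature of $\sigma$ is $-1+O(d^{7/4})$, so by Lemma \ref{Schwarz} the metric of $S'$ is $(1+O(d^{7/4}))\sigma$, and it is strictly larger than $\sigma$ if $t'>t$. The core circle is a $\sigma$-geodesic, so $\ell_\gamma(S')=(1+O(d^{7/4}))t'd$.

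Let $X\subset S$ realize $N(S,d)$. We build a packing for $\sigma$ piece by piece, keeping all centers at least $d$ from the circles along which we cut. It then suffices to check distances within each piece.

\smallskip\noindent\textit{Outside $\{f\leq\Lambda d\}$.} We embed each new piece into the corresponding old one and take the preimage of $X$. If $t'\geq t$, use the identity in the coordinates $(f,\theta)$, extended by the identity off the collar. By (\ref{surgery}) it is $1$-Lipschitz, and only $O(\Lambda)$ points are lost at the cuts.

If $t'<t$, use this map only outside $\{f\leq w\}$, where it is $(1+O(d^{7/4}))$-Lipschitz. Cut the rest into annuli $\{F\leq f\leq2F\}$, with $F=2^j\Lambda d$ and $0\leq j<J$. Map each new annulus to the old one preserving $\theta$ and the distance from the inner boundary. Since $\dd f/\dd s=\sqrt{f^2-\ell'^2}\geq\sqrt{f^2-\ell^2}$, this is a $1$-Lipschitz embedding, and it misses a band of width $O(d^2/F^2)$. By comparing areas, a band of width $\omega$ and circumference $O(F)$ contains $O(F(\omega+d)/d^2)$ points of $X$. So each annulus loses $O(1/F+F/d)$ points. The total loss is $O(\Lambda^{-1}+w)/d$.

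\smallskip\noindent\textit{Inside $\{f\leq\Lambda d\}$.} Here we discard $X$ and pack afresh. Cut the old and new regions into bands of width at most $\eta$ in $s$. The metric on each band lies between those of the flat cylinders with its least and greatest circumference. So (\ref{stack}) bounds the number of old points above, and the number we can place in the new region below, by $1/d$ times upper and lower Riemann sums for $\int\nu(f/d)\,\dd s$.

The error from the ends of the bands is bounded in terms of $\Lambda$ and $\eta$, because only bands meeting $\{d\leq f\leq\Lambda d\}$ contribute, and this set has total width at most $2\cosh^{-1}\Lambda$. By monotonicity of $\nu$, the Riemann sums are within $2\eta\nu(\Lambda)$ of the integrals. Substituting $u=t\sinh s$ gives
\[ \int_{t\cosh s\leq\Lambda}\nu(t\cosh s)\,\dd s=\frac{4\Lambda}{\sqrt3}-\Phi(t)+O(\Lambda^{-1/2}), \]
and likewise for $t'$.

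Now take $\Lambda$ large, then $\eta$ small, then $d$ small. We get the required number of disks for $\sigma$, with diameter $d(1-O(d^{7/4}))$ in general and $d$ if $t'>t$. Passing to $S'$ proves the lemma.
\end{proof}

\begin{lemma}\label{loosen}
For small $d$ and all $S$, $N(S,d(1+d))\geq N(S,d)-O(1/d)$.
\end{lemma}

\begin{proof}
Give the cusps coordinates as above, with $f=e^s\leq1$. In each cusp and half-collar, start at $f=1$ and cut off as many consecutive bands $s_0\leq s\leq s_0+1$ as possible, requiring $s_0\geq1$ in a half-collar. On these bands $f^{-1}\dd f/\dd s\geq\tanh1>1/2$. So the cuts have bounded total length, and the map $s\mapsto s+d(2+s-s_0)$ stretches every tangent vector of a band by at least $1+d$.

What remains is a thick part together with subsets of the regions $|s|\leq2$ of the collars. It is covered by boundedly many balls of radius $3$. Cut it along the Voronoi tessellation of the lifts of their centers. Each piece lies in a convex subset of a ball of radius $3$, so these cuts also have bounded length. On each piece, radial dilation by $1+d$ about the center stretches every vector by at least $1+d$.

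All these maps move points by $O(d)$. Given a packing, delete the centers within a large constant times $d$ of the cuts. By comparing areas, there are $O(1/d)$ of these. Apply the maps to the others. Their images stay in their own pieces, at least $2d$ from the cuts, so they are the centers of a packing of diameter $d(1+d)$.
\end{proof}

The last lemma deals with non-compactness. The idea of lengthening short geodesics for this purpose appears in \cite{Gendulphe} and \cite[\S4]{DeB_many}.

\begin{lemma}\label{attained}
Let $1/2<a<b$, let $d_0$ be small and $k$ large, and put $U=\{ad_0\leq\ell_\gamma\leq bd_0\}$. Suppose for some $d'\geq d_0$ that $N(\cdot,d')\geq k$ at a point of $U$ but at no point of $\partial U$. Then the restriction of $\maxi_k$ to $U$ attains a maximum at an interior point.
\end{lemma}

\begin{proof}
Let $S\in U$ have $N(S,d')\geq k$. Perform surgery at level $d_0/8$ on all simple closed geodesics shorter than $d_0/16$, raising their core lengths continuously to $d_0/16$. An optimal set is at distance at least $\log4$ from the altered regions, and $2\maxi_k<\log 4$ for large $k$. So its disks are undisturbed. By Lemma \ref{Schwarz}, uniformization gives a path from $S$ in $\Teich$ along which $\maxi_k\geq\maxi_k(S)$. This path cannot meet $\partial U$. The final surgered metric has no closed geodesic shorter than $d_0/16$, so neither does the endpoint of the path.

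There is thus a maximizing sequence in $U$ with systole bounded below. By Mumford's compactness theorem \cite{Mumford} it subconverges after applying mapping classes. The limit has only finitely many curves of bounded length, so on a further subsequence we may take these classes to preserve $\gamma$, and hence $U$. The limit is then the required maximum, and by hypothesis it is not in $\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By Lemma \ref{well} we can fix $1/2<a<1<b<\sqrt3$ and $\epsilon>0$ with $\Phi(a),\Phi(b)\geq\Phi(1)+4\epsilon$.

Let $P(d)$ be the maximum of $N(S,d)$ over all $S$ with $\ell_\gamma(S)\leq2d$. By Lemma \ref{loosen}, $P(d(1+d))\geq P(d)-O(1/d)$. So for each large $K$ there is $d_0$, comparable to $K^{-1/2}$, with $P(d_0)=K+O(\sqrt K)$. For $d_0\leq d\leq d_0(1+d_0)$ define
\[ H(d)=\sup\big\{N(S,d)+\Phi(\ell_\gamma(S)/d_0)/d_0\ :\ \ell_\gamma(S)\leq2d_0\big\}. \]
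This function is non-increasing. By Lemma \ref{loosen} its total drop is $O(1/d_0)$, and its values are $K+O(\sqrt K)$. Its domain contains on the order of $d_0^{-1/2}$ disjoint intervals $[d',d]$ with $d'=d(1-d^{3/2})$. So for large $K$ one of them has $H(d')-H(d)<\epsilon/d_0$.

Let $U$ be as in Lemma \ref{attained}. Apply Lemma \ref{transfer}, with $t'=1$ and a sufficiently small tolerance, to a surface that nearly realizes $H(d)$. Since $\Phi$ is continuous and $d/d_0\to1$, for large $K$ we obtain $S'\in U$ with
\[ N(S',d')\geq H(d')-(\Phi(1)+3\epsilon)/d_0. \]
On the other hand, by the definition of $H$, every $S\in\partial U$ has
\[ N(S,d')\leq H(d')-(\Phi(1)+4\epsilon)/d_0. \]
The integers $k$ strictly between the two right-hand sides are consecutive. There are at least $\epsilon/d_0-1$ of them, and each is $K+O(\sqrt K)$. For each such $k$, Lemma \ref{attained} gives a local maximum $S_*\in U$ of $\maxi_k$.

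To see that it is not global, put $d_*=2\maxi_k(S_*)$. Then $d_0\leq d_*=O(K^{-1/2})$, so $t=\ell_\gamma(S_*)/d_*\leq b$. By Lemma \ref{well}, $\Phi$ has a positive minimum $\phi$ on $[0,b]$, and there is $T>b$, independent of $K$, with $\Phi(T)<\phi/2$. Apply Lemma \ref{transfer} to $S_*$ and $d_*$ with $t'=T$ and tolerance $\phi/2$. It gives a surface packed by at least $k$ disks of diameter greater than $d_*$.
\end{proof}

\end{document}
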